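\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\la}{\lambda}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\begin{document}
\title{A short proof of finite extinction time for the Ricci flow with surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Perelman proved in [P2] that on a closed oriented three-manifold without aspherical prime factors the Ricci flow with surgery dies out in finite time. He deforms a family of loops by a regularized curve shortening flow and follows the least areas of the disks that span them. Most of the work goes into removing the regularization. This takes curvature and smoothing estimates for the curves, a compactness argument for each loop, and two comparison results for minimal annuli, which give uniformity in the family; for details see [M-T1, Ch.~19] and [M-T2]. The proof of Colding and Minicozzi [C-M1], [C-M2] uses families of spheres instead, and rests on harmonic replacement and the analysis of bubbling.

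The proof given here needs none of these tools. We keep Perelman's width, Hamilton's disk argument [H, \S 11] and the regularization of Altschuler and Grayson [A-G], but never pass to a limit flow. The closest earlier work is that of Qin [Q, \S 3], on a fixed metric with an upper curvature bound. He spans the regularized curves by disks in the product of the manifold with a plane, observes that these disks are immersed, and shows that the resulting error is small outside a small set of times. We use this scheme. Qin points out that along the Ricci flow it would require a further estimate, because the curvature identity behind the disk argument is three-dimensional. That estimate is supplied in 3.3. We make two other simplifications. Our estimates for the moving loops all come from one identity for their speed, so the evolution of their curvature is never computed. And a homological choice of families lets a single argument cover all the manifolds and all the surgeries. Apart from the construction of the flow with surgery, we quote only classical results: the sphere theorem, standard parabolic theory, and facts about the Plateau problem and harmonic functions.

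\section{Extinction in finite time}

\par {\bf 1.1 Theorem.} {\it Suppose that no prime factor of the closed oriented three-manifold $M$ is aspherical. Then the Ricci flow with surgery starting from an arbitrary metric on $M$ becomes extinct in finite time.}

\medskip
\par {\it Proof.} We may assume that $M$ is connected. Put $\bS^1=\bR/2\pi\mathbb{Z}=\partial\bD^2$. For a null-homotopic lipschitz loop $c$ in a riemannian manifold with metric $g$, let $A(c,g)$ denote the infimum of the areas of lipschitz disks with boundary values $c$.

A {\it sweepout} of a closed connected oriented three-manifold $N$ is a continuous map $\gamma:\Sigma\times\bS^1\to N$ of nonzero degree, where $\Sigma$ is a closed connected oriented surface, such that the loops $\gamma_p=\gamma(p,\cdot)$ are null-homotopic and uniformly lipschitz. If $N$ has a sweepout, its {\it width} is
$$W(N,g)=\inf_{\gamma}\ \sup_{p\in\Sigma}A(\gamma_p,g),$$
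the infimum being taken over all sweepouts. This is a nonnegative number, and it is finite by 2.1.

\medskip
\par {\bf 1.2 Lemma.} (cf. [P2, 1.2]) {\it Let $N$ have a sweepout, and let $g^t$, $0<t_0\le t\le t_1$, be a smooth Ricci flow on $N$ with scalar curvature $R\ge-\frac{3}{2t}$. Then the function
$$t^{-3/4}\,W(N,g^t)+8\pi t^{1/4}$$
is non-increasing.}

\medskip
The proof is in \S 3. Its plan is as follows. If an embedded loop moves by its curvature vector, the Gauss-Bonnet theorem gives $\frac{d}{dt}A\le-2\pi+\frac{3}{4t}A$, which is the differential form of the lemma. The loops of a sweepout need not even be immersed, so we move them by a uniformly parabolic equation depending on a small parameter $\la$, and span the embedded curves $(c(x),\la e^{ix})$ in $N\times\bR^2$. This produces two errors. One comes from the tilt of the disk towards $\bR^2$, and is $O(\la)$ because the $\bR^2$-component of a minimal disk is harmonic. The other comes from the places where the loop is traversed slowly, and is small on average in time unless the whole loop is short.

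\medskip
\par {\bf 1.3} Let us check that $M$ has a sweepout. (Maps of nonzero degree from $\Sigma\times\bS^1$ to such manifolds appear in [K-N], where the same covering is used. Our construction avoids the Poincar\'e conjecture.)

By the sphere theorem, a prime factor which is not aspherical is $\bS^2\times\bS^1$ or has finite fundamental group [Mi]. So finitely many disjoint spheres cut $M$ into pieces with finite fundamental groups $G_1,\dots,G_n$, and $\pi_1M$ is the free product of the $G_i$ and a free group. Let $\tilde M$ be the finite covering corresponding to the kernel of $\pi_1M\to G_1\times\dots\times G_n$. The lifted spheres cut $\tilde M$ into simply connected pieces. Hence $\tilde M=F\,\#\,Z$, where $Z$ is closed and simply connected, and $F$ is the connected sum of $k\ge0$ copies of $\bS^2\times\bS^1$. The complement of a ball in $Z$ is contractible, so the ball removed from $F$ can be mapped into it, extending the identification of the boundaries. This gives a map $F\to\tilde M$ of degree one.

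Now $F=\partial(P\times\bD^2)$, where $P$ is a disk with $k$ holes. In other words, $F$ is obtained from $P\times\bS^1$ by collapsing each circle $\{p\}\times\bS^1$, $p\in\partial P$, to a point. Let $\Sigma=P\cup P'$ be the double of $P$. Map $P\times\bS^1$ to $F$ by the quotient map. If $p'\in P'$ is the mirror image of $p$, send the whole circle $\{p'\}\times\bS^1$ to the image of $(p,0)$. The resulting map $\Sigma\times\bS^1\to F$ is continuous and has degree $\pm1$. Its loops are null-homotopic, since some of them are constant and $\Sigma$ is connected. A smooth approximation of its composition with $F\to\tilde M\to M$ is a sweepout of $M$.

\medskip
\par {\bf 1.4} We use the following three features of the construction of the Ricci flow with surgery; see [P1, \S\S 4--5] and [M-T1, Ch.~13--15], in particular [M-T1, Theorem 13.2] for the caps.

\smallskip
(a) A bounded time interval contains finitely many surgery times. Between them the solution is a smooth Ricci flow on a closed oriented manifold, possibly disconnected or empty.

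(b) The metric produced at a surgery time has positive scalar curvature wherever it is not the limit of the earlier metrics.

(c) Let $N'$ be a component just after the surgery at time $T$. Then some component $N$ before the surgery contains a compact domain $Y$, bounded by finitely many spheres (possibly none), on which $g^t$ converges smoothly to a metric $\bar g$ as $t\uparrow T$. Moreover, there is a length non-increasing map $\varphi:(Y,\bar g)\to(N',g^T)$, which collapses each boundary sphere to a point and is an orientation preserving diffeomorphism over a nonempty open subset of $N'$.

\smallskip
\noindent In (c), $Y$ consists of the retained part, on which $\varphi$ is the identity, and of the stretches of necks that are replaced by caps. Each of these stretches is mapped onto its cap, the far end going to the tip.

Shift time so that the flow starts at a time $\tau>0$ with $R\ge-\frac{3}{2\tau}$. Since $\partial_tR\ge\triangle R+\frac23R^2$, the maximum principle and (b) give $R\ge-\frac{3}{2t}$ at all later times.

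In the situation of (c) we extend $\varphi$ to $N$. Fix a point $q\in N'$, and attach to the boundary spheres of $Y$ disjoint collars $\bS^2\times[0,1]$ lying outside $Y$. Map each collar, through its coordinate in $[0,1]$, onto a smooth path from the corresponding tip to $q$. Map the rest of $N$ to $q$. The extension is lipschitz, and it sends the complement of the interior of $Y$ into finitely many arcs. So it has degree one, and it takes sweepouts of $N$ to sweepouts of $N'$. For the same reason, the part of a disk outside the interior of $Y$ contributes nothing to the area of its image. Therefore
$$A(\varphi\circ c,g^T)\le(1+o(1))\,A(c,g^t)\qquad\mbox{as }t\uparrow T,$$
uniformly in $c$. It follows that if $N$ has a sweepout, then so does $N'$, and
$$W(N',g^T)\le\liminf_{t\uparrow T}W(N,g^t).$$

Combine this with 1.2 and 1.3, and argue by induction over the surgery times. We find that every component $N$ present at any time $t$ has a sweepout, and
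$$8\pi t^{1/4}\le t^{-3/4}W(N,g^t)+8\pi t^{1/4}\le\tau^{-3/4}W(M,g^{\tau})+8\pi\tau^{1/4}.$$
So nothing is left after the time
$$\tau\Bigl(1+\frac{W(M,g^{\tau})}{8\pi\tau}\Bigr)^4 ,$$
and the theorem is proved.

\medskip
\par {\bf 1.5} {\it Remark.} This bound depends only on the initial metric, and not on the surgery parameters. We did not have to wait until the surgeries become topologically trivial, or to treat the case $\pi_2\ne0$ separately, as in [P2, 1.5]. When a surgery sphere does not separate, the extension of $\varphi$ may stretch lengths a great deal; this does no harm, because the width sees only areas.

\section{Preliminaries on loops and disks}

From now on $N$ is a closed connected oriented three-manifold with a smooth Ricci flow $g^t$, $t\in[t_0,t_1]$, and $K$ is a bound for its sectional and Ricci curvatures.

\medskip
\par {\bf 2.1} Let $c,c'$ be null-homotopic $\Lambda$-lipschitz loops in $N$ or in $N\times\bR^2$, whose uniform distance $d$ is less than half the injectivity radius. The shortest geodesics from $c(x)$ to $c'(x)$ form a lipschitz annulus of area at most $C\Lambda d$, where $C$ depends only on the flow. Hence
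\begin{equation}\label{ann}
|A(c,g^t)-A(c',g^t)|\le C\Lambda d .
\end{equation}
In particular, for a sweepout $\gamma$ the function $A(\gamma_p,g^t)$ is continuous in $p$, and therefore bounded. Next, embed $N$ smoothly in a euclidean space, mollify $\gamma$, and project back to $N$. This gives smooth sweepouts which converge uniformly to $\gamma$, with a common lipschitz bound for their loops. By \eqref{ann}, {\it the width can be computed using smooth sweepouts only.}

Finally, let $\ell>0$ be small. Comparison with a constant loop shows that an $\ell$-lipschitz loop has $A\le C\ell^2$. Also, {\it the loops of a sweepout cannot all be $\ell$-lipschitz.} Otherwise, contracting each $\gamma_p$ to $\gamma_p(0)$ along shortest geodesics, we would deform $\gamma$ to a map which factors through $\Sigma$, and so has degree zero.

\medskip
\par {\bf 2.2} Fix $\la\in(0,\frac12)$. For a time-dependent loop $c^t(x)$ in $N$ put
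$$v=\partial_xc,\qquad\rho=(\la^2+|v|^2)^{1/2},\qquad m(t)=\max_x|v|,$$
and consider the equation
\begin{equation}\label{flow}
\partial_tc=\rho^{-2}\,\nabla_xv .
\end{equation}
Norms and covariant derivatives refer to $g^t$. This is the ramp flow of [A-G] in non-parametric form; compare also [De] and [Q, \S 3].

For a smooth solution we have $\langle\partial_tc,v\rangle=\rho^{-2}\langle\nabla_xv,v\rangle=\partial_x\log\rho$, and
$$\partial_t|v|^2+2\Ric(v,v)=2\langle\nabla_x\partial_tc,v\rangle=2\partial_x\langle\partial_tc,v\rangle-2\langle\partial_tc,\nabla_xv\rangle .$$
Thus
\begin{equation}\label{speed}
\partial_t|v|^2=2\,\partial_x^2\log\rho-2\rho^{-2}|\nabla_xv|^2-2\Ric(v,v).
\end{equation}
At a spatial maximum of $|v|$ we have $\partial_x^2\log\rho\le0$. So, by the maximum principle,
\begin{equation}\label{max}
e^{-Kt}m(t)\ \mbox{ is non-increasing.}
\end{equation}
Multiplying \eqref{speed} by $e^{-2Kt}$ and integrating in $x$ and $t$, we get
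\begin{equation}\label{diss}
\iint|\partial_x\log\rho|^2\,dx\,dt\le\iint\rho^{-2}|\nabla_xv|^2\,dx\,dt\le\pi e^{2K(t_1-t_0)}m(t_0)^2 .
\end{equation}
The first inequality holds because $|v|\le\rho$. Neither \eqref{max} nor the bound in \eqref{diss} involves $\la$.

\medskip
\par {\bf 2.3} {\it For every smooth initial loop, \eqref{flow} has a unique smooth solution on the whole of $[t_0,t_1]$, and this solution depends continuously on the initial loop in the $C^{\infty}$ topology.}

Indeed, \eqref{flow} is a strictly parabolic quasilinear system, so it has a unique solution for a short time [T, Ch.~15]. We show that all derivatives of the solution stay bounded; in this paragraph the bounds may depend on $\la$. Under a fixed embedding of $N$ in a euclidean space the equation reads
$$\partial_tc=a\,\partial_x^2c+f,\qquad a=\rho^{-2},\quad f=a\,B^t_c(v,v),$$
where $B^t$ is a smooth vector-valued bilinear form on $TN$. By \eqref{max}, $v$ and $f$ are bounded, and $a$ lies between two positive constants. Each component of $v$ solves the scalar equation
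$$\partial_tv=\partial_x(a\,\partial_xv+f).$$
By Nash's theorem [L-S-U, Ch.~III, \S 10], a bounded solution of such an equation has a H\"older bound in $(x,t)$ which depends only on the bounds just listed and on the initial data. The map $c$ is also uniformly H\"older, since it is lipschitz in $x$, and $\partial_tc$ is bounded in $L^2(dx\,dt)$ by \eqref{diss}. So $a$ and $f$ are uniformly H\"older. The Schauder estimates [L-S-U, Ch.~IV, \S 5], applied repeatedly to the equation for $c$, now bound all derivatives. Hence the solution extends to $[t_0,t_1]$. The bounds are uniform on compact sets of initial loops, so continuous dependence follows from uniqueness and the Arzel\`a-Ascoli theorem.

\medskip
\par {\bf 2.4} Let $c$ be a smooth null-homotopic loop in $N$. Give $N\times\bR^2$ the product $\hat g^t$ of $g^t$ and the flat metric; this is again a Ricci flow. Following [Q, \S 3], consider
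$$\hat c(x)=(c(x),\la e^{ix}),\qquad\hat A=A(\hat c,\hat g^t).$$
(The same lift is used in [S] for a different purpose.) The curve $\hat c$ is smoothly embedded and has speed $\rho$. The projection to $N$ does not increase areas, and the annulus $(c(x),re^{ix})$, $0\le r\le\la$, joins $\hat c$ to $(c,0)$. Therefore
\begin{equation}\label{lift}
A(c,g^t)\le\hat A\le A(c,g^t)+\la\int\rho\,dx .
\end{equation}

We claim that {\it $\hat A$ is the area of a minimal disk with boundary $\hat c$, which is $C^2$ and immersed up to the boundary.} The manifold $N\times\bR^2$ has a cocompact isometry group, and so is homogeneously regular. By Morrey's theorem [Mo], the null-homotopic smooth Jordan curve $\hat c$ bounds a disk $u:\bD^2\to N\times\bR^2$ of least area, which is harmonic and weakly conformal and parametrizes $\hat c$ monotonically on the boundary. By [He-Hi], $u$ is $C^2$ on the closed disk.

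Branch points are excluded as in [Q]. The $\bR^2$-component $y$ of $u$ is harmonic and nonconstant, with $|y|=\la$ on the boundary. Hopf's lemma gives $\partial_r|y|^2>0$ there, so by conformality $u$ is an immersion along the boundary. Consequently $y$ maps $\partial\bD^2$ diffeomorphically onto a circle. By the Rad\'o-Kneser-Choquet theorem [Du, Ch.~3], the harmonic extension of a homeomorphism onto a convex curve has nonvanishing jacobian in the open disk. Thus $u$ is an immersion everywhere. After composing $u$ with a diffeomorphism of $\bD^2$, we may assume that its boundary values are exactly $\hat c$. This proves the claim.

\section{Proof of Lemma 1.2}

Assume now that $t_0>0$ and $R\ge-\frac{3}{2t}$. The letter $C$ stands for constants which depend only on the flow $g^t$, $t\in[t_0,t_1]$, and on the number $\Lambda$ below, but not on $\la$ or on the loop.

\medskip
\par {\bf 3.1} The lemma reduces to an estimate for a single loop.

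\smallskip
{\it Let $c^t$ be a null-homotopic solution of \eqref{flow} with $m(t_0)\le\Lambda$ and $m(t_1)\ge\sqrt\la$. Then}
\begin{equation}\label{one}
t_1^{-3/4}A(c^{t_1},g^{t_1})\le t_0^{-3/4}A(c^{t_0},g^{t_0})-8\pi\bigl(t_1^{1/4}-t_0^{1/4}\bigr)+\frac{C}{|\log\la|^2}.
\end{equation}

To deduce the lemma, take a smooth sweepout $\gamma$, let $\Lambda$ bound the speeds of its loops, and define $w$ by
$$t_1^{-3/4}w=t_0^{-3/4}\sup_pA(\gamma_p,g^{t_0})-8\pi\bigl(t_1^{1/4}-t_0^{1/4}\bigr).$$
Move all the loops by \eqref{flow}. By 2.3 this is a homotopy of $\gamma$, and by \eqref{max} it ends at a sweepout. Let $\la$ be small. At time $t_1$, the loops with $m\ge\sqrt\la$ have $A\le w+C|\log\la|^{-2}$ by \eqref{one}, and the others have $A\le C\la$ by 2.1. Again by 2.1, there is at least one loop of the first kind. Since $A\ge0$, letting $\la\to0$ shows first that $w\ge0$, and then that $W(N,g^{t_1})\le w$. Now take the infimum over $\gamma$. The same argument applies to every subinterval of $[t_0,t_1]$, which gives 1.2.

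It remains to prove \eqref{one}. Note that $\rho\le C$ by \eqref{max}.

\medskip
\par {\bf 3.2} Put $\hat A^t=A(\hat c^t,\hat g^t)$. This function is continuous in $t$, by \eqref{ann} and the continuity of the metrics. We write $\frac{d^+}{dt}$ for the upper right derivative.

Fix $t<t_1$, and let $D$ be the disk given by 2.4 for $\hat c^t$. Let $\nu$ be its inner unit conormal, and let $H$ and $V=(\partial_tc,0)$ be the curvature vector and the velocity of $\hat c^t$. Extend the motion of the boundary to a variation of $D$. The varied disks are competitors at later times, and $D$ is minimal, so the first variation formula gives
$$\frac{d^+}{dt}\hat A^t\le-\int_D\mathrm{tr}_D\Ric-\int_{\partial D}\langle V,\nu\rangle\,ds .$$
Here $\mathrm{tr}_D\Ric$ is the trace of the Ricci tensor of $\hat g^t$ over the tangent plane of $D$. Let $\sigma$ be the sectional curvature of $\hat g^t$ on that plane. By the Gauss equation, the intrinsic curvature of a minimal surface is at most $\sigma$, in any codimension. So the Gauss-Bonnet theorem gives
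$$2\pi\le\int_D\sigma+\int_{\partial D}\langle H,\nu\rangle\,ds .$$
Adding the two inequalities, we obtain
\begin{equation}\label{gb}
\frac{d^+}{dt}\hat A^t\le-2\pi-\int_D(\mathrm{tr}_D\Ric-\sigma)+\int_{\partial D}\langle H-V,\nu\rangle\,ds .
\end{equation}
The vector $H$ is the component normal to $\hat c$ of
$$\rho^{-2}\,\nabla_x\partial_x\hat c=V-\rho^{-2}\,(0,\la e^{ix}).$$
Since $\nu$ is a unit vector normal to $\hat c$, and $ds=\rho\,dx$, it follows that
\begin{equation}\label{bdry}
\int_{\partial D}\langle H-V,\nu\rangle\,ds\le\int\frac{\la}{\rho}\,dx .
\end{equation}

\medskip
\par {\bf 3.3} Next we estimate the integral over $D$ in \eqref{gb}. As before, let $y:D\to\bR^2$ be the projection. At a point of $D$ choose an orthonormal tangent basis $E_1,E_2$ which diagonalizes the quadratic form $|dy|^2$, and put $b_i=|dy(E_i)|^2\in[0,1]$. The components of $E_1,E_2$ tangent to $N$ are then orthogonal. So they equal $\sqrt{1-b_1}\,e_1$ and $\sqrt{1-b_2}\,e_2$ for some orthonormal frame $e_1,e_2,e_3$ of $N$. Let $K_{ij}$ be the sectional curvatures of this frame. Then
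\begin{align*}
\mathrm{tr}_D\Ric&=(1-b_1)(K_{12}+K_{13})+(1-b_2)(K_{12}+K_{23}),\\
\sigma&=(1-b_1)(1-b_2)K_{12}.
\end{align*}
Since $\frac12R=K_{12}+K_{13}+K_{23}$ and $b_1+b_2=|\nabla y|^2$, we get
$$\mathrm{tr}_D\Ric-\sigma=\tfrac12R-b_1b_2K_{12}-b_1K_{13}-b_2K_{23}\ge-\frac{3}{4t}-2K|\nabla y|^2 .$$
The function $y$ is harmonic on $D$, and on the boundary $|y|=\la$ and $|\partial_\nu y|\le1$. Therefore
$$\int_D|\nabla y|^2=-\int_{\partial D}\langle y,\partial_\nu y\rangle\,ds\le\la\int\rho\,dx\le C\la .$$
Together with \eqref{gb} and \eqref{bdry}, this gives
\begin{equation}\label{ode}
\frac{d^+}{dt}\hat A^t\le-2\pi+\frac{3}{4t}\hat A^t+C\la+\int\frac{\la}{\rho}\,dx .
\end{equation}

\medskip
\par {\bf 3.4} Finally, we bound the time integral of the last term. Let $h(t)$ be the oscillation of $\log\rho$ over the circle. By \eqref{diss} and the Cauchy-Schwarz inequality,
$$\int_{t_0}^{t_1}h^2\,dt\le C .$$
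The assumption $m(t_1)\ge\sqrt\la$ and \eqref{max} imply that $\max_x\rho\ge m(t)\ge C^{-1}\sqrt\la$ for every $t$. Hence $\la/\rho\le C\sqrt\la\,e^{h}$ everywhere. If $h\le\frac14|\log\la|$, this gives $\la/\rho\le C\la^{1/4}$. Otherwise $\la/\rho\le1\le16h^2|\log\la|^{-2}$. Thus
$$\int_{t_0}^{t_1}\!\!\int\frac{\la}{\rho}\,dx\,dt\le C\la^{1/4}+\frac{C}{|\log\la|^2}.$$

By \eqref{ode}, the upper right derivative of the continuous function $t^{-3/4}\hat A^t$ is at most $t^{-3/4}\bigl(-2\pi+C\la+\int\la\rho^{-1}dx\bigr)$, which is continuous in $t$. Integrating, we get
$$t_1^{-3/4}\hat A^{t_1}\le t_0^{-3/4}\hat A^{t_0}-8\pi\bigl(t_1^{1/4}-t_0^{1/4}\bigr)+\frac{C}{|\log\la|^2}.$$
By \eqref{lift} we may replace $\hat A$ by $A$ on both sides, at the cost of $C\la$. This proves \eqref{one}, and with it Lemma 1.2.

\section*{References}

\par [A-G] S.~Altschuler, M.~Grayson, Shortening space curves and flow through singularities. J. Diff. Geom. 35 (1992), 283--298.
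\par [C-M1] T.~H.~Colding, W.~P.~Minicozzi II, Estimates for the extinction time for the Ricci flow on certain 3-manifolds and a question of Perelman. J. Amer. Math. Soc. 18 (2005), 561--569.
\par [C-M2] T.~H.~Colding, W.~P.~Minicozzi II, Width and finite extinction time of Ricci flow. Geom. Topol. 12 (2008), 2537--2586.
\par [De] K.~Deckelnick, Weak solutions of the curve shortening flow. Calc. Var. PDE 5 (1997), 489--510.
\par [Du] P.~Duren, Harmonic mappings in the plane. Cambridge Univ. Press, 2004.
\par [H] R.~S.~Hamilton, Non-singular solutions of the Ricci flow on three-manifolds. Comm. Anal. Geom. 7 (1999), 695--729.
\par [He-Hi] E.~Heinz, S.~Hildebrandt, Some remarks on minimal surfaces in Riemannian manifolds. Comm. Pure Appl. Math. 23 (1970), 371--377.
\par [K-N] D.~Kotschick, C.~Neofytidis, On three-manifolds dominated by circle bundles. arXiv:1202.6302.
\par [L-S-U] O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, Linear and quasi-linear equations of parabolic type. Amer. Math. Soc., 1968.
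\par [Mi] J.~Milnor, A unique decomposition theorem for 3-manifolds. Amer. J. Math. 84 (1962), 1--7.
\par [Mo] C.~B.~Morrey, The problem of Plateau on a Riemannian manifold. Ann. Math. 49 (1948), 807--851.
\par [M-T1] J.~Morgan, G.~Tian, Ricci flow and the Poincar\'e conjecture. Clay Math. Monographs 3, Amer. Math. Soc., 2007.
\par [M-T2] J.~Morgan, G.~Tian, Correction to Section 19.2 of Ricci flow and the Poincar\'e conjecture. arXiv:1512.00699.
\par [P1] G.~Perelman, Ricci flow with surgery on three-manifolds. arXiv:math/0303109.
\par [P2] G.~Perelman, Finite extinction time for the solutions to the Ricci flow on certain three-manifolds. arXiv:math/0307245.
\par [Q] Z.~Qin, Sectional curvature and the rigidity of Perelman's width. arXiv:2611.36711.
\par [S] Q.~Sun, Curve shortening flow of space curves with convex projections. arXiv:2410.08399.
\par [T] M.~E.~Taylor, Partial differential equations III: Nonlinear equations. Springer, 1996.

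\end{document}
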